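\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\sq}{{F^*}^2}
\newcommand{\oM}{\overline{M}}
\newcommand{\oMp}{\overline{M^+}}
\newcommand{\cm}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A cocycle-free proof of the induction theorem for the metaplectic double cover of $GSp_{2n}(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a $p$-adic field. Szpruch proved that for odd $n$ every genuine irreducible representation of the metaplectic double cover of $GSp_{2n}(F)$ is induced from the subgroup of elements with square similitude factor, and he determined the fibers of this induction. His theorem also covers the Levi subgroups of odd type, for any $n$. We give a short elementary proof of the whole statement. The only property of the cover that we use is that it does not split over a standard copy of $SL_2(F)$.
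\end{abstract}

\section{Introduction}

These notes give a new proof of the main result of Szpruch in \cite{Sz}, which for odd $n$ reduces the genuine representation theory of the metaplectic double cover of $GSp_{2n}(F)$ to that of the cover of $Sp_{2n}(F)$. The case $n=1$ is due to Gelbart and Piatetski-Shapiro, \cite{GP}, and Adams proved an analog for covers of $GL_m(F)$ and $SL_m(F)$, see \cite{A}. We first fix enough notation to state the theorem.

Let $F$ be a $p$-adic field, let $G=GSp_{2n}(F)$ and let $\lambda$ be its similitude character. A bar over a subgroup of $G$ denotes its inverse image in the metaplectic double cover $\overline G$. A standard Levi subgroup
$$M\simeq GL_{n_1}(F)\times\dots\times GL_{n_r}(F)\times GSp_{2n_{r+1}}(F),\qquad n_1+\dots+n_{r+1}=n,$$
is of \emph{odd type} if some $n_j$ is odd. Put
$$M^+=\{g\in M\mid\lambda(g)\in\sq\},\qquad M_0=M\cap Sp_{2n}(F).$$
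We write $\Irr$ for the set of isomorphism classes of genuine smooth admissible irreducible representations.

\begin{thmA}
Let $M$ be of odd type; for example, let $n$ be odd and $M=G$. The following hold:
\begin{enumerate}
\item The rule $\pi\mapsto\Ind_{\oMp}^{\oM}\pi$ maps $\Irr(\oMp)$ onto $\Irr(\oM)$.
\item The restriction of any $\tau\in\Irr(\oM)$ to $\oMp$ is a direct sum of $[F^*:\sq]$ irreducible, pairwise non-isomorphic representations. They form one orbit under conjugation by $\oM$, and each of them stays irreducible on $\overline{M_0}$.
\item These summands are exactly the elements of $\Irr(\oMp)$ which induce to $\tau$.
\end{enumerate}
\end{thmA}

This is Theorem A of \cite{Sz} together with its extension to Levi subgroups, Theorem 4.1 there. The further results of \cite{Sz} on parabolic induction, contragredients and Whittaker functionals are applications of it, and we do not repeat them.

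The substance of the theorem is a commutator formula. For $M=G$ it says that lifts of $aI_{2n}$ and of $g$ commute up to the Hilbert symbol $(a,\lambda(g))_F^n$. In \cite{Sz} this is obtained by extending Rao's cocycle, \cite{R}, to $G$ and computing with it on each Bruhat cell. Gao, Shahidi and Szpruch, \cite[Section 2]{GSS}, later treated restriction and induction for Brylinski--Deligne covers; see also \cite{GG} and \cite{We} for the role of the parity of $n$. In that setting the commutators on a split torus are supplied by the theory of central extensions by $K_2$, \cite{BD}, which builds on the work of Matsumoto, \cite{Mat}.

We need neither a cocycle nor $K$-theory, and we do not use the Weil representation. Instead we show that the formula is forced by the fact that the cover does not split. The observation behind this is that in any double cover,
\begin{center}
\emph{if $g$ and $h$ commute, then the lifts of $g^2$ and $h$ commute.}
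\end{center}
Inside $GL_2(F)$ the scalar $a$ is a square in the commutative subgroup $F[\sqrt a\,]^*$. So its commutator with $g$, which depends only on $\det g$, is trivial when $\det g$ is a norm from $F[\sqrt a\,]$. This leaves two candidates for the commutator: the trivial pairing and the Hilbert symbol. The first would make the cover split over $SL_2(F)$. The same observation about squares then carries the formula from $GL_2(F)$ to every Levi subgroup of $G$.

Several ingredients are classical. The elements $w(t)$ and $h(t)$ in Lemma \ref{split}, and the way they are combined with the Bruhat decomposition, come from Steinberg, \cite[Section 6]{St}. Lemma \ref{rank one} is in the spirit of Moore's uniqueness theorem for symbols, \cite{Mo}, although it does not use that theorem. For Kubota's cover its conclusion is well known, as is the structure of the cover over $F[\sqrt a\,]^*$, see \cite[Section 3]{PP}. The passage from the formula to Theorem A is Clifford theory, \cite{Cl}, as it is in \cite{GP}, \cite{A}, \cite{Sz} and \cite{GSS}. We prove the little that is needed; a more general statement is given by Kaplan, Lapid and Zou in \cite[Lemma 3.3]{KLZ}. Our contribution is the derivation of the formula from non-splitting by extracting square roots.

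Section \ref{prel} contains the notation and the two facts that we quote. The commutator formula is proved in Section \ref{struct}, and Theorem A in Section \ref{rep}.

\section{Preliminaries}\label{prel}

\subsection{General notations}

A double cover of a topological group $H$ is a topological central extension $\overline H$ of $H$ by $\{\pm1\}$. A representation of $\overline H$ is genuine if $-1$ acts by $-\mathrm{Id}$. Since the kernel is central, $H$ acts on $\overline H$ by conjugation.

For commuting $g,h\in H$, with lifts $\bar g,\bar h$, put
$$\cm gh=\bar g\,\bar h\,\bar g^{-1}\bar h^{-1}\in\{\pm1\}.$$
This sign does not depend on the lifts and is symmetric in $g$ and $h$. For fixed $g$, the map $\cm g\cdot$ is a character of the centralizer of $g$. As its values are $\pm1$,
\begin{equation}\label{squares}
\cm{g^2}h=\cm g{h^2}=1\qquad\text{whenever } gh=hg.
\end{equation}
In particular, $\cm g\cdot$ is trivial on any subgroup that centralizes $g$ and is isomorphic to the divisible group $(F,+)$. The same holds with $SL_2(F)$ in place of $(F,+)$, because $SL_2(F)$ is generated by two copies of $(F,+)$.

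\subsection{Hilbert symbol}

For $a,b\in F^*$, the Hilbert symbol $(a,b)_F$ is $1$ if $b=s^2-at^2$ for some $s,t\in F$, and is $-1$ otherwise. The first fact we quote is that it is a non-degenerate symmetric bimultiplicative pairing on the finite group $F^*/\sq$, see \cite[Chapter XIV]{Se}. We write $\eta_a=(a,\cdot)_F$.

\subsection{Linear groups}

Fix a symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$ and let $T$ be the diagonal subgroup of $G$. For $1\le k\le n$ define an embedding
$$\iota_k:GL_2(F)\to G$$
by letting $\iota_k(g)$ act as $g$ on the plane with basis $e_k,f_k$, and as $\diag(1,\det g)$ on each plane with basis $e_j,f_j$, $j\ne k$. Then $\lambda(\iota_k(g))=\det g$. Put
$$d_k(a)=\iota_k\bigl(\diag(a,a^{-1})\bigr),\qquad i(b)=\iota_k\bigl(\diag(1,b)\bigr).$$
The element $i(b)$ does not depend on $k$, and
\begin{equation}\label{scalar}
\iota_k(aI_2)=d_k(a)\,i(a)^2 .
\end{equation}
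Every $z\in T$ can be written uniquely as
\begin{equation}\label{torus}
z=d_1(a_1)\cdots d_n(a_n)\,i\bigl(\lambda(z)\bigr).
\end{equation}
We define a homomorphism $x:T\to F^*$ by $x(z)=a_1\cdots a_n$.

A standard Levi subgroup $M$ is generated by $T$ and its root subgroups, each of which is isomorphic to $(F,+)$. Its center $Z(M)$ lies in $T$. The subgroup $M^+$ is open and normal, and $\lambda$ identifies $M/M^+$ with $F^*/\sq$. Put
$$Z^+=Z(M)\cap M^+ .$$
If $M$ is of odd type, then
\begin{equation}\label{onto}
x:Z^+\to F^*/\sq\quad\text{is surjective.}
\end{equation}
Indeed, if $n_j$ is odd for some $j\le r$, let $z$ be the product of the $d_k(a)$ over the indices $k$ of the $j$-th block. Then $z\in Z^+$ and $x(z)=a^{n_j}$. Otherwise $n_{r+1}$ is the only odd part, so $n$ is odd, and $x(aI_{2n})=a^n$.

\subsection{The metaplectic cover}

The second fact we quote concerns only the cover of $Sp_{2n}(F)$:
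\begin{equation}\label{ns}
\overline G\ \text{does not split over any of the subgroups }\iota_k\bigl(SL_2(F)\bigr).
\end{equation}
These subgroups are conjugate to each other in $Sp_{2n}(F)$. The inverse image of each is the metaplectic cover of $SL_2(F)$, see \cite[Corollary 5.6]{R}, and that cover is non-trivial, see \cite{Ku}. From now on $\overline G$ may be any double cover of $G$ satisfying \eqref{ns}.

\section{Structural facts about $\overline{GSp_{2n}(F)}$ and its Levi subgroups}\label{struct}

\begin{lem}\label{split}
A double cover of $GL_2(F)$ in which the lifts of all scalar matrices are central splits over $SL_2(F)$.
\end{lem}

\begin{proof}
A unipotent matrix $m\in SL_2(F)$ is the square of $\frac12(I_2+m)$. Squaring either lift of the latter gives a canonical lift of $m$. This lifting is continuous and commutes with conjugation by $GL_2(F)$. Let $u(t)$ and $v(t)$ be the canonical lifts of $\sm1t01$ and $\sm10t1$. By \eqref{squares} the inverse image of each of these two unipotent groups is abelian, so $u$ and $v$ are homomorphisms. For $t\in F^*$ put
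$$w(t)=u(t)\,v(-t^{-1})\,u(t),\qquad w=w(1),\qquad h(t)=w(t)w^{-1}.$$
Then $w(t)$ lifts $\sm0t{-1/t}0$, $h(t)$ lifts $\diag(t,t^{-1})$, and $w^{-1}=w(-1)$.

Conjugation by $\diag(s,1)$ takes $w(t)$ to $w(st)$, and hence takes $h(t)$ to $h(st)h(s)^{-1}$. On the other hand
$$\diag(t,t^{-1})=t^{-1}I_2\cdot\diag(t,1)^2,$$
so by the hypothesis and \eqref{squares} this conjugation fixes $h(t)$. Thus $h$ is a homomorphism.

Put $U=u(F)$. It follows that $B=h(F^*)U$ is a group which projects bijectively onto the upper triangular subgroup of $SL_2(F)$. By the uniqueness in the Bruhat decomposition, the set
$$S=B\cup BwU$$
projects bijectively onto $SL_2(F)$. Clearly $SU=S$. Also $Sw^{-1}\subseteq S$, because
$$Bw^{-1}=Bh(-1)w=Bw,\qquad BwUw^{-1}=Bv(F),$$
while $v(0)=1$ and
$$v(-t^{-1})=u(-t)\,h(t)\,w\,u(-t)\in BwU\qquad(t\in F^*).$$
Since $1\in S$ and $w$ has finite order, $S$ contains the group generated by $U$ and $w$. This group projects onto $SL_2(F)$, so it equals $S$. Hence $S$ is the image of a splitting. The splitting is continuous on the open Bruhat cell, and therefore everywhere.
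\end{proof}

\begin{lem}\label{rank one}
In a double cover of $GL_2(F)$ which does not split over $SL_2(F)$,
$$\cm{aI_2}g=(a,\det g)_F\qquad\text{for all } a\in F^*,\ g\in GL_2(F).$$
\end{lem}

\begin{proof}
The character $\cm{aI_2}\cdot$ is trivial on $SL_2(F)$. So it equals $\chi_a\circ\det$ for a unique character $\chi_a$ of $F^*$, and $\chi_{aa'}=\chi_a\chi_{a'}$.

Suppose that $\eta_a(b)=1$, say $b=s^2-at^2$. The matrices
$$J=\begin{pmatrix}0&a\\1&0\end{pmatrix}\qquad\text{and}\qquad g=sI_2+tJ$$
commute, and satisfy $J^2=aI_2$ and $\det g=b$. By \eqref{squares},
$$\chi_a(b)=\cm{J^2}g=1.$$
Thus $\chi_a$ is trivial on the kernel of $\eta_a$, which has index at most two. Hence $\chi_a=1$ or $\chi_a=\eta_a$.

We have shown that $F^*$ is the union of its subgroups $\{a\mid\chi_a=1\}$ and $\{a\mid\chi_a=\eta_a\}$. The first is proper by Lemma \ref{split}. No group is the union of two proper subgroups, so the second is all of $F^*$.
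\end{proof}

\begin{proposition}\label{comm}
Let $M$ be a standard Levi subgroup of $G$. For $z\in Z^+$ and $g\in M$,
\begin{equation}\label{formula}
\cm zg=\bigl(x(z),\lambda(g)\bigr)_F .
\end{equation}
In particular, $\overline{Z^+}$ is central in $\oMp$.
\end{proposition}

\begin{proof}
As functions of $g$, both sides are characters of $M$ which are trivial on its root subgroups. It therefore suffices to prove \eqref{formula} for all $g\in T$ and all $z\in T$ with $\lambda(z)\in\sq$. On this range both sides are bimultiplicative, and both equal $1$ when $z=i(c)^2$. So by \eqref{torus} we may take $z=d_k(a)$.

The group $T$ is generated by the elements $d_j(b)$ with $j\ne k$ and the elements $\iota_k(y)$ with $y$ diagonal. If $g=d_j(b)$ with $j\neq k$, then both sides equal $1$, because $\iota_j(SL_2(F))$ centralizes $z$. If $g=\iota_k(y)$, then
$$\cm zg=\cm{\iota_k(aI_2)}{\iota_k(y)}=(a,\det y)_F=\bigl(x(z),\lambda(g)\bigr)_F .$$
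The first equality follows from \eqref{scalar} and \eqref{squares}. The second is Lemma \ref{rank one}, which by \eqref{ns} applies to the inverse image of $\iota_k(GL_2(F))$.
\end{proof}

\section{Relative representation theory}\label{rep}

Throughout this section $M$ is of odd type, $\Ind$ stands for $\Ind_{\oMp}^{\oM}$, and $A=\overline{Z^+}$. We pull $x$ and $\lambda$ back to the cover.

\subsection{Clifford theory}

\begin{lem}\label{clifford}
Let $V$ be a genuine representation of $\oM$. Suppose that $V$ is generated by a non-zero $\oMp$-submodule $W$ on which $A$ acts by a character $\omega$. The following hold:
\begin{enumerate}
\item $V=\bigoplus_{g\in\oM/\oMp}gW$, so that $V\simeq\Ind W$. The summands are exactly the non-zero eigenspaces of $A$, and they are pairwise non-isomorphic $\oMp$-modules.
\item $V$ is irreducible if and only if $W$ is irreducible.
\end{enumerate}
\end{lem}

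\begin{proof}
Since $V$ is genuine, Proposition \ref{comm} shows that $A$ acts on $gW$ by the character
$$z\mapsto\bigl(x(z),\lambda(g)\bigr)_F\,\omega(z).$$
By \eqref{onto} and the non-degeneracy of the Hilbert symbol, different cosets $g\oMp$ give different characters. So the sum of the spaces $gW$ is direct. This sum is $\oM$-stable and contains $W$, so it is $V$. This proves 1.

If $W'$ is a proper non-zero submodule of $W$, then $\bigoplus gW'$ is a proper non-zero submodule of $V$. Conversely, let $W$ be irreducible and let $V'$ be a non-zero submodule of $V$. Being $A$-stable, $V'$ is the sum of its intersections with the eigenspaces $gW$. One of these intersections is non-zero, and applying $g^{-1}$ to it gives $V'\cap W\ne0$. Hence $V'\supseteq W$ and $V'=V$.
\end{proof}

\subsection{Proof of Theorem A}

The subgroup $\oMp$ is open, normal and of finite index, so induction and restriction preserve smoothness and admissibility. Note also that every non-zero smooth admissible representation of $\oMp$ has a non-zero eigenspace of $A$. Indeed, the central subgroup $A$ acts by commuting operators on the vectors fixed by a small compact open subgroup, and these form a non-zero finite dimensional space. Each eigenspace of $A$ is $\oMp$-stable.

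Let $\pi\in\Irr(\oMp)$. By the above, $A$ acts on $\pi$ by a character. Lemma \ref{clifford}, applied to $\pi\subseteq\Ind\pi$, shows that $\Ind\pi$ is irreducible and that $\pi$ is one of its eigenspaces. Moreover, $\oMp=A\,\overline{M_0}$ since $Z^+$ contains the scalars. Hence $\pi$ stays irreducible on $\overline{M_0}$.

Now let $\tau\in\Irr(\oM)$, and let $W$ be any non-zero eigenspace of $A$ in $\tau$. Then $W$ generates $\tau$. By Lemma \ref{clifford}, $W$ is irreducible, $\tau\simeq\Ind W$, and the restriction of $\tau$ is the direct sum of the $[F^*:\sq]$ pairwise non-isomorphic conjugates of $W$. This proves assertions 1 and 2.

Finally, we have seen that every non-zero eigenspace of $\tau$ induces to $\tau$, and that every $\pi\in\Irr(\oMp)$ which induces to $\tau$ is isomorphic to one of these eigenspaces. This is assertion 3. \qed

\end{document}
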